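\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\dom}{dom}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\na}{\nabla_\alpha}
\newcommand{\uap}{u_{\mathrm{ap}}}

\title[Large final states for the quadratic AB NLS]
{Large Modified Final States for the Quadratic Aharonov--Bohm NLS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the final state problem for $i\partial_tu=H_\alpha u+\lambda|u|u$ on $\R^2$, where $H_\alpha$ is the Aharonov--Bohm Hamiltonian or the free Laplacian. For bounded profiles of any size and either sign of $\lambda$, we give a necessary and sufficient condition for the logarithmic ansatz to be attained with an $L^2$ error $o(t^{-1/2})$. The solution is then unique. The condition holds on $\dom(H_\alpha^{\sigma/2})$ for every $\sigma>1$, and also at the critical index $\sigma=1$ after a phase correction which cannot be omitted. On $\dom(H_\alpha)$ we find the exact size of the error caused by the lowest boundary trace.

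The uniqueness class is optimal: in the focusing case, one smooth profile is attained by uncountably many solutions with error $O(t^{-1/2})$. For small amplitudes we prove existence for every $\sigma>0$, and show that it fails for $\sigma=0$.
\end{abstract}
\maketitle

\section{Introduction}

Let $0\le\alpha<1$, and put
\[
A_\alpha(x)=\alpha\frac{(-x_2,x_1)}{|x|^2},\qquad \na=\nabla+iA_\alpha .
\]
We denote by $H=H_\alpha$ the Friedrichs realization of $-\na^2$, so that $H_0=-\Delta$, and study
\begin{equation}\label{eq:nls}
i\partial_tu=Hu+\lambda|u|u,\qquad\lambda\in\R .
\end{equation}
By a \emph{solution} we always mean a global solution in $C(\R;L^2)\cap L^6_{\rm loc}(\R;L^3)$. The long range ansatz with profile $\phi\in L^2(\R^2)$ is
\begin{equation}\label{eq:ansatz}
\uap(t)=M(t)D(t)W(t),\qquad W(t)=\phi\exp\Bigl(-\frac{i\lambda}2|\phi|\log t\Bigr),
\end{equation}
where $M(t)=e^{i|x|^2/(4t)}$ and $D(t)f(x)=(2it)^{-1}f(x/2t)$. We measure the remainder by
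\[
\mathcal R(t)=\|u-\uap\|_{S([t,\infty))},\qquad S(I)=L^\infty(I;L^2)\cap L^4(I;L^4).
\]

Write $\D^\sigma=\dom(H^{\sigma/2})$. If $\mathcal F_\alpha$ is the distorted Fourier transform and $\phi=\mathcal F_\alpha u_+$, then $\phi\in\D^\sigma$ means $\langle x\rangle^\sigma u_+\in L^2$. The index $\sigma=1$ and the norm $\|\phi\|_\infty$ are scaling critical. For $0<\alpha<1$, each $\phi\in\D^2$ splits in polar coordinates as
\begin{equation}\label{eq:traces}
\begin{gathered}
\phi=\psi+c_0\chi r^\alpha+c_{-1}\chi r^{1-\alpha}e^{-i\theta},\\
\|\psi\|_{H^2}+\|r^{-2}\psi\|_2+|c_0|+|c_{-1}|\lesssim\|\phi\|_{\D^2},
\end{gathered}
\end{equation}
where $\chi$ is a fixed radial cutoff equal to one near $0$; see \cite{DG21} and \cite[Lemma 4.4]{DO26}. We set $\nu=\min\{\alpha,1-\alpha\}$ for $\alpha\ne0$, and $\nu=1/2$ for $\alpha=0$. When $\nu<1/2$, the coefficient $c$ of the term of order $r^\nu$ is called the \emph{lowest trace}.

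D'Ancona and Ozawa \cite[Theorem 1.2]{DO26} proved the following for $0<\alpha<1$. If $1/2<b<1/2+\nu$, $\phi\in\D^2$ and $\|\phi\|_\infty$ is small, then exactly one solution satisfies $\mathcal R(t)=O(t^{-b})$. Every $b\in(1/2,1)$ is allowed if the traces of order at most $1/2$ vanish. We remove the smallness assumption, lower the regularity, and treat both ends of the range of $b$.

\subsection{Main results}

Define the profile class
\begin{equation}\label{eq:class}
\mathcal S_{\alpha,\lambda}=\bigl\{\phi\in L^2\cap L^\infty:\ \|H(4t+H)^{-1}W(t)\|_2=o(t^{-1/2})\text{ as }t\to\infty\bigr\}.
\end{equation}

\begin{theorem}[Modified final states]\label{thm:main}
Let $0\le\alpha<1$, $\lambda\in\R$ and $\phi\in L^2\cap L^\infty$. Equation \eqref{eq:nls} has a solution with
\begin{equation}\label{eq:littleo}
\|u(t)-\uap(t)\|_2=o(t^{-1/2})\qquad(t\to\infty)
\end{equation}
if and only if $\phi\in\mathcal S_{\alpha,\lambda}$. The solution is unique in the class \eqref{eq:littleo}, and it satisfies
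\begin{equation}\label{eq:wave}
\mathcal R(t)+\|u(t)-e^{-itH}\mathcal F_\alpha^{-1}W(t)\|_2=o(t^{-1/2}).
\end{equation}
The modified wave operator $\mathcal F_\alpha^{-1}\phi\mapsto u(0)$ is injective on $\mathcal F_\alpha^{-1}\mathcal S_{\alpha,\lambda}$.
\end{theorem}

The second result verifies the condition in concrete spaces. There is again no restriction on the size of the profile or on the sign of $\lambda$.

\begin{theorem}[Profiles and rates]\label{thm:rates}
Let $0\le\alpha<1$ and $\lambda\in\R$.
\begin{enumerate}
\item[(i)] $\D^\sigma\subset\mathcal S_{\alpha,\lambda}$ for every $\sigma>1$. If $\phi\in\D^\sigma$ and $1<\sigma<1+2\nu$, then $\mathcal R(t)=O(t^{-\sigma/2}\log t)$.
\item[(ii)] Let $\phi\in\D^2$. If $\nu=1/2$, or if the lowest trace $c$ vanishes, then $\mathcal R(t)=O(t^{-1}\log^2t)$. Otherwise $\mathcal R(t)=O(t^{-1/2-\nu}\log t)$ and
\begin{equation}\label{eq:exact}
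\lim_{t\to\infty}\frac{t^{1/2+\nu}}{\log t}\|u(t)-\uap(t)\|_2=C_\nu|\lambda||c|^2,
\end{equation}
where $C_\nu>0$ depends only on $\nu$.
\item[(iii)] For every $\psi\in\D^1\cap L^\infty$,
\begin{equation}\label{eq:renorm}
\phi=\psi\exp\Bigl(\frac{i\lambda}2\log(1-\Delta)|\psi|\Bigr)\in\mathcal S_{\alpha,\lambda}.
\end{equation}
On the other hand, $\D^1\cap L^\infty\not\subset\mathcal S_{\alpha,\lambda}$ if $\lambda\ne0$.
\end{enumerate}
\end{theorem}

The phase in \eqref{eq:renorm} does not depend on time, and $\psi\mapsto\phi$ is injective since $|\phi|=|\psi|$. Thus (iii) defines a modified wave operator on the whole critical space $\{u_+:\langle x\rangle u_+\in L^2,\ \mathcal F_\alpha u_+\in L^\infty\}$.

One might expect that $\|u-\uap\|_2\to0$ already determines $u$, at least for smooth profiles. This is false. Even replacing $o$ by $O$ in \eqref{eq:littleo} destroys uniqueness.

\begin{theorem}[Sharpness of the uniqueness class]\label{thm:nonunique}
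Let $0\le\alpha<1$ and $\lambda<0$. There is $\phi\in C_c^\infty(\R^2\setminus\{0\})$ for which, besides the solution of Theorem \ref{thm:main}, there are uncountably many solutions with
\[
\mathcal R(t)=O(t^{-1/2}),\qquad\lim_{t\to\infty}t^{1/2}\|u(t)-\uap(t)\|_2>0 .
\]
\end{theorem}

For small amplitudes, existence persists in the entire supercritical range.

\begin{theorem}[Rough profiles]\label{thm:rough}
Let $0\le\alpha<1$ and $\lambda\ne0$.
\begin{enumerate}
\item[(i)] If $0<\sigma\le1$, $\phi\in\D^\sigma$ and $|\lambda|\|\phi\|_\infty<\sigma$, there is a solution with $\|u(t)-\uap(t)\|_2=O(t^{-\sigma/2}\log t)$.
\item[(ii)] There are $\phi\in C_c(\R^2\setminus\{0\})$, with $\|\phi\|_\infty$ arbitrarily small, for which no solution satisfies $\|u(t)-\uap(t)\|_2\to0$.
\end{enumerate}
\end{theorem}

We do not claim uniqueness in Theorem \ref{thm:rough}(i), and we do not know whether its amplitude condition can be removed. The defocusing analogue of Theorem \ref{thm:nonunique} is also left open.

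\subsection{The mechanism}

In the pseudoconformal time $s=1/(4t)$, the natural length is $\sqrt s$. A perturbation of height one on a disc of radius $\sqrt s$ has $L^2$ norm comparable to $\sqrt s$, which is the origin of the threshold $t^{-1/2}$.

Condition \eqref{eq:class} says that $W$ has no structure of this size. It implies that the coefficients of the linearized equation asymptotically commute with $(1+sH)^{-1}$. From this fact alone we build a Lyapunov functional, which shows that the linearized flow grows more slowly than any power, whatever the amplitude. The functional involves only functions of $H$, so it requires neither continuity of $\phi$ nor a separate analysis at the pole. Below the threshold, the nonlinear flow is a small perturbation of the linearized one.

At the threshold this is no longer true. For a suitable amplitude, the focusing equation has a self-similar solution which differs from a constant background by a bump of height comparable to one and width $\sqrt s$. The bump disappears in $L^2$ as $s\to0$, and it can be inserted at any point of a plateau of the profile.

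\subsection{Relation with the literature and organization}

For $\alpha=0$, small data modified wave operators go back to Ozawa \cite{Oz91} and Ginibre--Ozawa \cite{GO93}, and Hayashi--Naumkin \cite{HN06} lowered the weight to $\sigma>1$. Large data were treated by Kawamoto--Mizutani \cite{KM25} for the defocusing cubic equation on the line. The closest result is that of Shen--Wu \cite{SW26}. In the flat plane it covers both signs and all $\phi\in H^\sigma$, $1<\sigma\le2$, with existence and uniqueness in the class $\mathcal R(t)=O(t^{-\sigma/2}\log^2t)$. Thus for $\alpha=0$ the existence statements in Theorem \ref{thm:rates}(i) and (ii) are theirs, up to one logarithm in (i). To our knowledge, the characterization in Theorem \ref{thm:main}, the results for $\sigma\le1$, and Theorem \ref{thm:nonunique} are new also in the flat case. For $\alpha\neq0$ we know of no earlier large data result. The limit \eqref{eq:exact} shows that the lower bound behind \cite[Theorem 1.3]{DO26}, obtained there for small pure traces, is the true rate.

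Proposition \ref{prop:linear} was proved in \cite{SW26} for $\alpha=0$ and H\"older profiles, by freezing coefficients. Our proof is different but uses the same two effects: nilpotence at low frequency, first exploited by Banica--Vega \cite{BV12}, and an energy correction at high frequency. The last term of our functional is related to the modified energy of \cite{KM25}. Smoothing the long range phase at frequency $\sqrt t$ is an idea of Ginibre--Velo \cite{GV14} for Hartree equations. Existence by compactness for supercritical short range final data is due to Nakanishi \cite{Na01}. Deriving nonuniqueness from localized self-similar solutions follows the strategy of Jia--\v Sver\'ak \cite{JS15} for the Navier--Stokes equations.

Section \ref{sec:prelim} contains the linear preliminaries, Section \ref{sec:pc} the estimates on the ansatz, and Section \ref{sec:linear} the bound for the linearized flow. Theorems \ref{thm:main} and \ref{thm:rates} are proved in Section \ref{sec:final}, Theorem \ref{thm:nonunique} in Section \ref{sec:sharp}, and Theorem \ref{thm:rough} in Section \ref{sec:rough}. The self-similar profile is constructed in Appendix \ref{sec:ode}.

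\section{Linear preliminaries}\label{sec:prelim}

\subsection{Propagator and resolvent}

The dispersive bound $\|e^{isH}\|_{L^1\to L^\infty}\lesssim|s|^{-1}$ of \cite{FFFP13} and the theorem of Keel--Tao \cite{KT98} give, for an interval $I$ with left endpoint $s$ and $1<p\le2$,
\begin{equation}\label{eq:str}
\Bigl\|e^{i(\tau-s)H}f+\int_s^\tau e^{i(\tau-\tau')H}F(\tau')\,d\tau'\Bigr\|_{S(I)}
\lesssim\|f\|_2+\|F\|_{L^{2p/(3p-2)}(I;L^p)} .
\end{equation}
Every $L^2$ datum generates a unique solution of \eqref{eq:nls}. The mass is conserved, and the local theory depends only on the mass \cite[Proposition 2.3]{DO26}. By \eqref{eq:str}, the mass also controls the $S$ norm on compact intervals.

\begin{lemma}[Local compactness]\label{lem:compact}
Let $I$ be bounded and let $B$ be a disc. The map taking $(f,F)$ to the function on the left of \eqref{eq:str} is compact from $L^2\times L^2(I\times\R^2)$ to $L^2(I\times B)$.
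\end{lemma}

\begin{proof}
Let $Tf=1_Be^{i\tau H}f$. In $TT^*$, the region $|\tau-\tau'|<\delta$ contributes an operator of norm at most $2\delta$. The rest has a bounded kernel on a set of finite measure. Hence $T$ is compact. In the Duhamel term, replace the upper limit $\tau$ by a step function within distance $\delta$. This gives a compact operator, with an error $O(\delta^{1/2})$ in norm.
\end{proof}

Put
\[
R_s=(1+sH)^{-1},\qquad\omega_s(f)=\|f-R_sf\|_2=\|sHR_sf\|_2 .
\]
By the diamagnetic inequality $|e^{-sH}f|\le e^{s\Delta}|f|$, see \cite{MOR04}, $R_s$ is a contraction on $L^\infty$ and
\begin{equation}\label{eq:res}
\|R_s\|_{L^p\to L^2}=\|R_s\|_{L^2\to L^{p'}}\lesssim s^{1/2-1/p},\qquad1\le p\le2 .
\end{equation}
For an exponent $p\in(1,2)$, fixed in each application, we use the norm
\[
\|F\|_{(s)}=\inf\bigl\{s\|F_1\|_2+s^{3/2-1/p}\|F_2\|_p:\ F=F_1+F_2\bigr\}.
\]
Then $\|sR_sF\|_2\lesssim\|F\|_{(s)}$.

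\subsection{Covariant gradients and the chain rule}

\begin{lemma}[Gradient bound]\label{lem:grad}
Let $2<q<2/(1-\nu)$. For $f\in\D^2$ and $L>0$,
\[
L^{1-2/q}\|\na f\|_{L^q(|x|<L)}+L^{1/2}\|\na f\|_{L^4(|x|>L)}\lesssim\|f\|_\infty+L\|Hf\|_2 .
\]
In particular $\|\na f\|_q\lesssim\|f\|_{\D^2}$.
\end{lemma}

\begin{proof}
The Gagliardo--Nirenberg and H\"older inequalities give
\begin{equation}\label{eq:GN}
\|\na g\|_4^2\lesssim\|g\|_\infty\bigl(\|D^2g\|_2+\alpha\|r^{-2}g\|_2\bigr),
\end{equation}
which settles the case $\alpha=0$. Let $\alpha\neq0$. By scaling, assume $L=1$ and $\|f\|_\infty+\|Hf\|_2=1$. Testing $Hf$ against $f$ times the square of a cutoff gives $\|\na f\|_{L^2(|x|<2)}\lesssim1$. Let $\chi_1$ be a cutoff equal to one near $0$ and supported in $|x|<2$. Then $\chi_1f$ is bounded in $\D^2$, and $g=(1-\chi_1)f$ satisfies $\|Hg\|_2\lesssim1$.

The traces of $g$ vanish. Applying \eqref{eq:traces} to $g(\Lambda\,\cdot)$ and letting $\Lambda\to\infty$, we get $\|D^2g\|_2+\|r^{-2}g\|_2\lesssim1$. Now use \eqref{eq:GN} for $g$ and for the regular part of $\chi_1f$. The gradients of the trace terms are compactly supported and $O(r^{\nu-1})$, hence in $L^q$. The last assertion follows by interpolating between $L^2$ and $L^4$ on $|x|>1$.
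\end{proof}

We call $G(w)=w\,m(|w|)$, with $m\in C^\infty([0,\infty);\mathbb C)$, a \emph{gauge map}. Its real differential $DG$ is locally Lipschitz. If $f\in\D^2$, then $G(f)\in\D^1$ and
\begin{equation}\label{eq:chain}
\na G(f)=DG(f)\na f,\qquad
HG(f)=DG(f)Hf-\sum_{j}D^2G(f)[\nabla_{\alpha,j}f,\nabla_{\alpha,j}f].
\end{equation}
Away from the pole these are the usual chain rules in a local gauge, as in \cite[Lemma 4.7]{DO26}. The second one holds in $(\D^1)^*$, because its right side is in $L^2+L^{q/2}$ and $C_c^\infty(\R^2\setminus\{0\})$ is a form core. Comparing $G(f)$ with $G(R_sf)$, we obtain for $f\in L^2\cap L^\infty$
\begin{equation}\label{eq:comp}
\omega_s(G(f))\lesssim\|DG\|_\infty\,\omega_s(f)+\|D^2G\|_\infty\bigl\||\na R_sf|^2\bigr\|_{(s)},
\end{equation}
where the suprema are taken over $|w|\le\|f\|_\infty$.

\section{The pseudoconformal equation and the ansatz}\label{sec:pc}

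Put $s=1/(4t)$, $\kappa=\lambda/2$, $N(w)=|w|w$ and $u(t)=M(t)D(t)v(s)$. The identities $e^{-itH}=M(t)D(t)\mathcal F_\alpha M(t)$ and $\mathcal F_\alpha|x|^2=H\mathcal F_\alpha$ of \cite[Section 2]{DO26} give
\begin{equation}\label{eq:inter}
\mathcal F_\alpha e^{itH}M(t)D(t)=e^{-isH}.
\end{equation}
Hence the Duhamel formula for \eqref{eq:nls} on $t>0$ is equivalent to that for
\begin{equation}\label{eq:v}
\partial_sv=iHv+\frac{i\kappa}sN(v),\qquad s>0 .
\end{equation}
The transformation preserves the $S$ norms. From now on we regard $W$ as a function of $s$:
\[
W(s)=\phi\,e^{i\kappa|\phi|\log4s},\qquad s\partial_sW=i\kappa N(W).
\]
Limits are taken as $s\to0$, and $\ell=\log(1/s)$.

We view $L^2$ as a real Hilbert space with $\langle f,g\rangle=\operatorname{Re}\int f\bar g$. Define the symmetric operators
\[
\rho=|\phi|,\qquad\mathcal Cz=\frac{W^2}{|W|}\bar z,\qquad\mathcal P=\frac{\rho+\mathcal C}2,
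\]
with $\mathcal C=0$ where $W=0$. Then $DN(W)=\rho+\mathcal P$.

\begin{definition}[Slow family]
A family $F(s)\in L^2$ is \emph{slow} if it is bounded in $L^\infty$ and $\omega_s(F(s))=o(\sqrt s)$.
\end{definition}

Thus $\phi\in\mathcal S_{\alpha,\lambda}$ means that $W$ is slow.

\begin{lemma}[Slow families]\label{lem:slow}
Let $F$ be slow, $Z=R_sF(s)$, and let $q$ be as in Lemma \ref{lem:grad}. Then
\begin{equation}\label{eq:slowgrad}
|\na Z|=g_q+g_4,\quad\|g_j\|_j=o(s^{1/j-1/2}),\qquad\bigl\||\na Z|^2\bigr\|_{(s)}=o(\sqrt s),
\end{equation}
and $G(F)$ is slow for every gauge map $G$. If $W$ is slow, then in operator norm on $L^2$
\begin{equation}\label{eq:comm}
\|[R_s,\rho]\|+\|[R_s,\mathcal C(s)]\|\to0 .
\end{equation}
\end{lemma}

\begin{proof}
For $Z\neq0$, use Lemma \ref{lem:grad} with $L=1/\|HZ\|_2$. Since $L/\sqrt s\to\infty$, this gives \eqref{eq:slowgrad}, with $p=q/2$. Then $G(F)$ is slow by \eqref{eq:comp}.

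Now take $F=W$. Let $\mathcal A(w)$ denote either $z\mapsto|w|z$ or $z\mapsto w^2\bar z/|w|$. It is Lipschitz in $w$, so \eqref{eq:res} gives
\[
\|(\mathcal A(W)-\mathcal A(Z))R_s\|\lesssim s^{-1/2}\|W-Z\|_2\to0 .
\]
The same holds for the adjoint, so it suffices to treat $\mathcal A=\mathcal A(Z)$. In a local gauge one sees that $|\na(\mathcal Af)-\mathcal A\na f|\lesssim|\na Z||f|$. With $f_1=R_sf$ and $h_1=R_sh$,
\begin{align*}
|\langle[R_s,\mathcal A]f,h\rangle|
&=s\,|\langle\na f_1,\na(\mathcal Ah_1)\rangle-\langle\na(\mathcal Af_1),\na h_1\rangle|\\
&\lesssim s\int|\na Z|\bigl(|h_1||\na f_1|+|f_1||\na h_1|\bigr).
\end{align*}
Finally, $\sqrt s\|\na f_1\|_2\le\|f\|_2$ and $\sqrt s\|g_jh_1\|_2\lesssim s^{1/2-1/j}\|g_j\|_j\|h\|_2=o(1)\|h\|_2$. The other term is symmetric.
\end{proof}

Fix $K>1$; implicit constants may depend on $K$ and $\|\phi\|_\infty$. For a bounded function $P\in C([s,Ks];L^2)$, define the \emph{defect} $d_P(s)=\|\mathcal E_P\|_{S([s,Ks])}$, where
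\[
\mathcal E_P(\tau)=P(\tau)-e^{i(\tau-s)H}P(s)-i\kappa\int_s^\tau e^{i(\tau-\tau')H}N(P(\tau'))\frac{d\tau'}{\tau'} .
\]
We have $\mathcal E_W=\mathcal LW$, with the linear operator
\begin{equation}\label{eq:L}
\begin{split}
\mathcal LF(\tau)&=F(\tau)-e^{i(\tau-s)H}F(s)-\int_s^\tau e^{i(\tau-\tau')H}\partial_{\tau'}F\,d\tau'\\
&=-i\int_s^\tau e^{i(\tau-\tau')H}HF\,d\tau' .
\end{split}
\end{equation}
The second expression and \eqref{eq:str} give
\begin{equation}\label{eq:Lbound}
\|\mathcal LF\|_{S([s,Ks])}\lesssim\|g\|_{(s)}\quad\text{if }|HF(\tau)|\le g\text{ for }s\le\tau\le Ks .
\end{equation}

\begin{lemma}[Defect of the ansatz]\label{lem:defect}
Let $\phi\in L^2\cap L^\infty$, and let $(f,\Gamma)$ be either $(W(s),1)$ or $(\phi,\ell)$. For small $s$,
\begin{equation}\label{eq:defect}
\omega_s(W(s))+d_W(s)\lesssim\Gamma\bigl(\omega_s(f)+s^{1/4}\|f-R_sf\|_4\bigr)+\Gamma^2\bigl\||\na R_sf|^2\bigr\|_{(s)} .
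\end{equation}
In particular, $d_W(s)=o(\sqrt s)$ if $W$ is slow.
\end{lemma}

\begin{proof}
On $[s,Ks]$ we have $W(\tau)=G_\tau(f)$, where $G_\tau(w)=we^{i\gamma|w|}$ and $\gamma$ is $\kappa\log(\tau/s)$ or $\kappa\log4\tau$, respectively. The maps $G_\tau$ and $\tau\partial_\tau G_\tau$ have Lipschitz constants $O(\Gamma)$, and $D^2G_\tau=O(\Gamma^2)$. Apply the first expression in \eqref{eq:L} to $G_\tau(f)-G_\tau(R_sf)$, and apply \eqref{eq:chain} and \eqref{eq:Lbound} to $G_\tau(R_sf)$. Together with \eqref{eq:comp}, this proves \eqref{eq:defect}. For the last assertion take $f=W(s)$, and use \eqref{eq:slowgrad} and $\|f-R_sf\|_4^2\le2\|f\|_\infty\omega_s(f)$.
\end{proof}

\section{The linearized flow}\label{sec:linear}

The following estimate replaces the smallness of $\|\phi\|_\infty$.

\begin{proposition}[Subpolynomial growth]\label{prop:linear}
Let $\phi\in L^\infty$ satisfy \eqref{eq:comm}. For every $\epsilon>0$, the $L^2$ solutions of
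\begin{equation}\label{eq:lin}
\partial_sz=iHz+\frac{i\kappa}sDN(W)z
\end{equation}
satisfy $\|z(s)\|_2\le C_\epsilon(s/s')^\epsilon\|z(s')\|_2$ for $0<s'\le s\le1$.
\end{proposition}

\begin{proof}
Write $h=sH$ and $R=R_s$, and let a dot denote $s\partial_s$. By the Weierstrass theorem, \eqref{eq:comm} remains true when $R$ is replaced by any fixed real continuous function of $R$ on $[0,1]$. Put $\mathcal B=h^{1/2}R=(R-R^2)^{1/2}$, so that $\dot R=-\mathcal B^2$. For a constant $\Lambda>0$ to be chosen, $w=e^{\Lambda R}z$ solves
\begin{equation}\label{eq:w}
\dot w=i(h+\kappa\rho+\kappa\mathcal P)w-\Lambda\mathcal B^2w+\mathcal K(s)w,\qquad\|\mathcal K(s)\|\to0 .
\end{equation}
Let $w_a=e^{-ah}w$. For small $\delta>0$, define
\[
Q=\|w\|_2^2+\kappa\int_0^\delta\langle\mathcal Cw_a,w_a\rangle\,da+\delta^{-2}\langle\mathcal Pw_\delta,w_\delta\rangle=:\langle\mathcal Mw,w\rangle .
\]
Since $\mathcal P\ge0$, the symmetric operator $\mathcal M$ satisfies $1/2\le\mathcal M\le C\delta^{-2}$. Here and below, $C$ depends only on $\kappa$ and $\|\phi\|_\infty$. We first compute $\dot Q$ without the last two terms of \eqref{eq:w}.

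The derivative of $\|w\|_2^2$ is $\kappa\langle i\mathcal Cw,w\rangle$. The operator $i\mathcal C$ is symmetric, because $\mathcal C$ is antilinear. Hence the contribution of $ih$ to the derivative of the second term of $Q$ is
\[
2\kappa\int_0^\delta\langle\mathcal Cw_a,ihw_a\rangle\,da
=\kappa\int_0^\delta\partial_a\langle i\mathcal Cw_a,w_a\rangle\,da
=\kappa\langle i\mathcal Cw_\delta,w_\delta\rangle-\kappa\langle i\mathcal Cw,w\rangle .
\]
The other contributions to that term are $O(\delta)\|w\|_2^2$, since $\dot{\mathcal C}=2i\kappa\rho\,\mathcal C$ and $ahe^{-ah}$ are uniformly bounded. To justify this for $L^2$ solutions, integrate over $a_0\le a\le\delta$, where $w_a$ is $C^1$ in time, and let $a_0\to0$ in the time integrated identity.

Where $W\ne0$, write $w_\delta=(p_1+ip_2)W/|W|$ with $p_1,p_2$ real. Then $\langle\mathcal Pw_\delta,w_\delta\rangle=\int\rho p_1^2$, and
\[
|\kappa\langle i\mathcal Cw_\delta,w_\delta\rangle|=2\Bigl|\kappa\int\rho p_1p_2\Bigr|
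\le C\|w\|_2\langle\mathcal Pw_\delta,w_\delta\rangle^{1/2}\le C\delta Q .
\]
Thus the first two terms of $Q$ contribute at most $C\delta Q$.

For the third term we have, with an error small in $L^2$,
\[
\dot w_\delta=i\kappa(\rho+\mathcal P)w_\delta+(i-\delta)he^{-\delta h}w+o(\|w\|_2).
\]
The first summand gives $\dot p_1=0$ and $\dot p_2=\kappa\rho p_1$, so it does not change $\int\rho p_1^2$. Since $\|he^{-\delta h}w\|_2\le C_\delta\|\mathcal Bw\|_2$, the third term contributes at most $C_\delta\|w\|_2\|\mathcal Bw\|_2+o(Q)$.

Finally, $\|[\mathcal M,\mathcal B]\|\to0$, so the last two terms of \eqref{eq:w} contribute
\[
-2\Lambda\langle\mathcal M\mathcal Bw,\mathcal Bw\rangle+o(Q)\le-\Lambda\|\mathcal Bw\|_2^2+o(Q).
\]
Choose $\Lambda=C_\delta^2/\delta$. Then $\dot Q\le C\delta Q$ for $s\le s_\delta$. As $Q$ is equivalent to $\|z\|_2^2$ and $\delta$ is arbitrary, the claim follows for $s\le s_\delta$. On $[s_\delta,1]$ use Gronwall's inequality.
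\end{proof}

\section{Modified final states and rates}\label{sec:final}

\subsection{The contraction}

Let $P$ be a bounded function in $C([s,Ks];L^2)$. Denote by $T_s$ the propagator from $s$ to $Ks$ of \eqref{eq:lin} with $P$ in place of $W$. For $\zeta\in L^2$, let $v$ solve \eqref{eq:v} with $v(s)=P(s)+\zeta$, and put $\Phi_s(\zeta)=v(Ks)-P(Ks)$.

\begin{lemma}[One step]\label{lem:step}
There are $\delta_0,C>0$, depending only on $K,\kappa,\alpha$ and a bound for $|P|$, such that if $\delta\le\delta_0$ and $\|\zeta\|_2,\|\zeta'\|_2,d_P(s)\le\delta\sqrt s$, then
\begin{gather*}
\|v-P\|_{S([s,Ks])}\le C\bigl(\|\zeta\|_2+d_P(s)\bigr),\\
\|\Phi_s(\zeta)-\Phi_s(\zeta')-T_s(\zeta-\zeta')\|_2\le C\delta\|\zeta-\zeta'\|_2 .
\end{gather*}
\end{lemma}

\begin{proof}
By parabolic scaling, assume $s=1$. The function $z=v-P$ satisfies
\[
z(\tau)=e^{i(\tau-1)H}\zeta-\mathcal E_P(\tau)+i\kappa\int_1^\tau e^{i(\tau-\tau')H}\bigl(N(P+z)-N(P)\bigr)\frac{d\tau'}{\tau'} .
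\]
On a subinterval $J$, the $L^1L^2$ norm of the source is at most $C|J|\|z\|_{S(J)}+C|J|^{1/2}\|z\|_{S(J)}^2$. Split $[1,K]$ into a fixed number of short intervals. Then \eqref{eq:str} and a continuity argument give the first bound. Let $z'$ correspond to $\zeta'$. Since $DN$ is globally Lipschitz,
\[
|N(P+z)-N(P+z')-DN(P)(z-z')|\lesssim(|z|+|z'|)|z-z'| .
\]
The same argument gives $\|z-z'\|_S\lesssim\|\zeta-\zeta'\|_2$. The right side above is therefore $O(\delta\|\zeta-\zeta'\|_2)$ in $L^1L^2$, and Duhamel's formula for the linearized equation gives the second bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $W$ is slow, and take $P=W$. By Lemma \ref{lem:slow} and Proposition \ref{prop:linear}, we can fix $K\geq16$ so that $\|T_s\|\le\frac12K^{1/4}$ whenever $Ks\le1$. Fix $\delta$ small. By Lemmas \ref{lem:defect} and \ref{lem:step}, for small $s$ the map $\Phi_s$ is $K^{1/4}$-Lipschitz on $\|\zeta\|_2\le\delta\sqrt s$, and $\|\Phi_s(0)\|_2\lesssim d_W(s)=o(\sqrt s)$.

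Let $s_n=K^{-n}s_0$. Through $\zeta_n=v(s_n)-W(s_n)$, solutions of \eqref{eq:v} correspond to sequences with
\begin{equation}\label{eq:rec}
\zeta_n=\Phi_{s_{n+1}}(\zeta_{n+1}),\qquad n\ge0 .
\end{equation}
For small $s_0$, the right side maps the ball $\sup_ns_n^{-1/2}\|\zeta_n\|_2\le\delta$ into itself and contracts by the factor $K^{-1/4}$. The fixed point satisfies $\|\zeta_n\|_2\le K^{1/4}\|\zeta_{n+1}\|_2+Cd_W(s_{n+1})$. Iterating this and summing the bounds of Lemma \ref{lem:step}, we get
\begin{equation}\label{eq:rate}
\|v-W\|_{S((0,s_n])}\lesssim\sum_{j\ge1}K^{j/4}d_W(s_{n+j})=o(\sqrt{s_n}).
\end{equation}
By \eqref{eq:inter}, the second term in \eqref{eq:wave} equals $\|v-e^{isH}W\|_2\le\|v-W\|_2+C\omega_s(W)$. This proves \eqref{eq:littleo} and \eqref{eq:wave}.

If $\zeta_n'$ comes from another solution satisfying \eqref{eq:littleo}, then for large $n$
\[
\|\zeta_n-\zeta_n'\|_2\le K^{j/4}\|\zeta_{n+j}-\zeta_{n+j}'\|_2\to0\qquad(j\to\infty),
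\]
so the two solutions coincide. Injectivity follows as in \cite{DO26}. If two profiles give the same solution, then $\|W_1-W_2\|_2\to0$. This forces $|\phi_1|=|\phi_2|$, and then $\|W_1-W_2\|_2=\|\phi_1-\phi_2\|_2$.

Conversely, suppose that $z=v-W$ satisfies $\|z(s)\|_2=o(\sqrt s)$. We have
\begin{equation}\label{eq:z}
\partial_sz=iH(W+z)+\frac{i\kappa}s\bigl(N(W+z)-N(W)\bigr).
\end{equation}
Fix $\delta>0$, and let $F(s)$ be the mean of $W$ over $J=[s,(1+\delta)s]$. Apply the fixed operator $R_s$ to \eqref{eq:z} and integrate over $J$. By \eqref{eq:res} with $p=1$,
\[
\delta\,\omega_s(F(s))\lesssim\sup_J\bigl(\|z\|_2+s^{-1/2}\|z\|_2^2\bigr)=o(\sqrt s).
\]
Hence $F$ is slow. Now $F(s)=W(s)\,m(|W(s)|)$, with $m(a)=\delta^{-1}\int_1^{1+\delta}\tau^{i\kappa a}d\tau$. For small $\delta$, $m$ is $C^1$ close to $1$ on $[0,\|\phi\|_\infty+1]$, so $a\mapsto a|m(a)|$ has a smooth inverse there. Therefore $W=G(F)$ for a fixed gauge map $G$, and $W$ is slow by Lemma \ref{lem:slow}.
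\end{proof}

\subsection{Subcritical profiles and the trace dependent rate}

By \eqref{eq:rate}, a bound $d_W(s)\lesssim s^b\ell^j$ with $b>1/2$, for a profile in $\mathcal S_{\alpha,\lambda}$, gives $\mathcal R(t)=O(t^{-b}\log^jt)$.

\begin{proof}[Proof of Theorem \ref{thm:rates}(i)]
We may assume $1<\sigma<1+2\nu$. Choose $q$ with
\[
\max\{2-\sigma,1-\nu\}<2/q<(3-\sigma)/2 .
\]
Let $\phi_L$, $L=1,2,4,\dots$, be the dyadic spectral pieces of $\phi$ for $H^{1/2}$. By \eqref{eq:res}, Lemma \ref{lem:grad} and scaling,
\[
\|\phi_L\|_j\lesssim L^{1-2/j-\sigma}\quad(2\le j\le\infty),\qquad\|\na R_s\phi_L\|_q\lesssim L^{2-2/q-\sigma}.
\]
Applying $1-R_s$ improves the first bound by the factor $\min\{1,sL^2\}$. Summing in $L$, we find that $\phi\in L^\infty$, that $\omega_s(\phi)+s^{1/4}\|\phi-R_s\phi\|_4\lesssim s^{\sigma/2}$, and that $\|\na R_s\phi\|_q\lesssim1$. The right side of \eqref{eq:defect} is thus $O(s^{\sigma/2}\ell+s^{3/2-2/q}\ell^2)=O(s^{\sigma/2}\ell)$.
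\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rates}(ii)]
We apply \eqref{eq:chain} to $W=G(\phi)$, where $G(w)=we^{i\gamma|w|}$ and $\gamma=\kappa\log4s$. Note that
\begin{equation}\label{eq:hess}
D^2G(w)=i\gamma D^2N(w)+O(\gamma^2|w|).
\end{equation}
If $\alpha=0$, or if $\nu<1/2$ and $c=0$, then $\na\phi\in L^4$ by \eqref{eq:traces} and \eqref{eq:GN}. Hence $|HW|\le\ell^2g$ for a fixed $g\in L^2$. If $\alpha=1/2$, then $|\phi|\lesssim r^{1/2}$, and $|HW|\le\ell^2g+C\ell r^{-1}1_{r<1}$. Splitting at $r=\sqrt s$ gives $\|r^{-1}1_{r<1}\|_{(s)}\lesssim s\ell^{1/2}$. In all these cases \eqref{eq:Lbound} yields $d_W(s)\lesssim s\ell^2$.

Now let $\nu<1/2$ and $c\ne0$. Write $\phi=f+f_1$, where $f=c\chi r^\nu e^{im\theta}$ is the lowest trace term. Then $|f_1|\lesssim r^{1/2}$ and $\na f_1\in L^4$. Put $F=r^{2\nu-2}e^{im\theta}$. Near the pole, $Hf=0$ and $HN(f)=-3\nu^2|c|cF$. Also $|D^2N(\phi)-D^2N(f)|\lesssim|f_1|/|f|$, since $D^2N$ is homogeneous of degree zero. Thus \eqref{eq:chain} and \eqref{eq:hess} give
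\begin{equation}\label{eq:HW}
\bigl|HW+3i\nu^2\gamma|c|cF\bigr|\lesssim\ell^2\Bigl[g+1_{r<1}\bigl(r^{3\nu-2}+r^{\nu-3/2}+r^{\nu-1}|\na f_1|\bigr)\Bigr]
\end{equation}
with $g\in L^2$. Since $0<\nu<1/2$, the bracket lies in $L^2+L^p$ for some $p\in(1/(1-\nu),2)$. Its $(s)$ norm is therefore $O(s^{1/2+\nu+\epsilon})$ for some $\epsilon>0$. Splitting at $r=\sqrt s$, with an exponent $p<1/(1-\nu)$, gives $\|F\|_{(s)}\lesssim s^{1/2+\nu}$. Applying \eqref{eq:str} to the two parts, we get $d_W(s)\lesssim s^{1/2+\nu}\ell$. This is the upper bound.

To prove \eqref{eq:exact}, put $y(s)=i\int_0^se^{i(s-\tau)H}HW(\tau)\,d\tau$ and
\[
F_j=\int_0^1e^{i(1-\tau)H}F\,(\log\tau)^j\,d\tau,\qquad j=0,1 .
\]
These functions are in $L^2$ by \eqref{eq:str}. By \eqref{eq:HW} and the homogeneity of $F$,
\begin{equation}\label{eq:y}
y(s)=3\nu^2\kappa|c|c\,s^\nu\bigl(F_0\log4s+F_1\bigr)(x/\sqrt s)+O_{L^2}(s^{1/2+\nu+\epsilon}\ell^2).
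\end{equation}
Here $F_0=(iH)^{-1}(e^{iH}-1)F\ne0$, because $H$ has no eigenvalues. Its norm depends only on $\nu$, since $H$ acts on this angular mode as the Bessel operator of order $\nu$. As $\phi$ is bounded and tends to zero at the pole, \eqref{eq:y} also gives $\|\phi\,y(s)\|_2=o(s^{1/2+\nu}\ell)$.

By \eqref{eq:z}, $z-y$ solves \eqref{eq:lin} with a source $s^{-1}O(|\phi||y|+|z|^2)$, and $\|z-y\|_2=o(\sqrt s)$. Proposition \ref{prop:linear} yields
\[
\|z(s)-y(s)\|_2\lesssim\int_0^s\Bigl(\frac s\tau\Bigr)^{1/4}\bigl(\|\phi\,y\|_2+\|z\|_4^2\bigr)\frac{d\tau}\tau
=o(s^{1/2+\nu}\ell)+O(s^{1/2+2\nu}\ell^2).
\]
This proves \eqref{eq:exact}, with $C_\nu=3\nu^24^{-1-\nu}\|F_0\|_2$.
\end{proof}

\subsection{The critical index}

\begin{proof}[Proof of Theorem \ref{thm:rates}(iii)]
Here $\rho=|\psi|\in H^1$. With $t=1/(4s)$,
\[
W=\psi\,e^{i\Theta}e^{i\kappa\log(1-\Delta/t)\rho},\qquad\Theta=-\kappa\int_1^t(a-\Delta)^{-1}\rho\,da .
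\]
By Plancherel's theorem and \eqref{eq:res} for the free resolvent,
\[
t^{1/2}\|\log(1-\Delta/t)\rho\|_2+t^{-1/2}\|\Delta\Theta\|_2+t^{-1/2}\|\nabla\Theta\|_\infty+t^{-1/4}\|\nabla\Theta\|_4\lesssim\|\nabla\rho\|_2 .
\]
The left side tends to zero for Schwartz $\rho$, hence for every $\rho\in H^1$. Put $\psi_1=R_s\psi$. It is bounded in $\D^1\cap L^\infty$, and $\|\psi-\psi_1\|_2=s\|H\psi_1\|_2=o(\sqrt s)$ by the spectral theorem. For $Z=e^{i\Theta}\psi_1$ we have
\[
HZ=e^{i\Theta}\bigl(H\psi_1-2i\nabla\Theta\cdot\na\psi_1-i\psi_1\Delta\Theta+|\nabla\Theta|^2\psi_1\bigr).
\]
Therefore $\omega_s(W)\le\|W-Z\|_2+s\|HZ\|_2=o(\sqrt s)$, which is \eqref{eq:renorm}.

For the last assertion, let $4s_k=e^{-k}$, and let $g\ge0$ be a nonzero test function on the unit disc. Take $0\le\chi_1\in C_c^\infty(\R^2\setminus\{0\})$ and disjoint discs $B_k=B(x_k,\sqrt{s_k})$ on which $\chi_1=1$. Then
\[
\phi=\chi_1+\sum_{k\ge1}k^{-1}g_k\in\D^1\cap L^\infty,\qquad g_k(x)=g\bigl((x-x_k)/\sqrt{s_k}\bigr),
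\]
and $W(s_k)=e^{-i\kappa k}e^{-i\kappa g_k}+O(1/k)$ on $B_k$. If $W$ were slow, \eqref{eq:slowgrad} would give $\|\nabla R_{s_k}W(s_k)\|_{L^2(B_k)}\to0$. By Poincar\'e's inequality, the mean square oscillation of $W(s_k)$ on $B_k$ would tend to zero. This is impossible, since $e^{-i\kappa g}$ is not constant.
\end{proof}

\section{Sharpness of the uniqueness class}\label{sec:sharp}

We start from the following lemma, which is proved in Appendix \ref{sec:ode}.

\begin{lemma}[Self-similar profile]\label{lem:ode}
There are $\beta>0$ and a nonconstant $Y\in C^2([0,\infty);\mathbb C)$ such that
\begin{equation}\label{eq:ode}
Y''+\frac1rY'+i\beta rY'+(|Y|-1)Y=0,\qquad Y'(0)=0,
\end{equation}
and $Y=1+O(r^{-2})$, $Y'=O(r^{-1})$ as $r\to\infty$.
\end{lemma}

Let $\kappa<0$, and put $\mu=1/(2\beta)$ and $A=\mu/|\kappa|$. By \eqref{eq:ode}, both
\[
v^0(s)=As^{i\kappa A}\qquad\text{and}\qquad v^1(s,y)=As^{i\kappa A}\,Y\bigl(\sqrt{\mu/s}\,|y|\bigr)
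\]
solve \eqref{eq:v} with $H=-\Delta$.

\subsection{Localization}

Fix a disc $B$ whose closure avoids the origin, and a branch of $\theta$ which is smooth near $\overline B$. There $H=e^{-i\alpha\theta}(-\Delta)e^{i\alpha\theta}$. Let $\phi=A\chi_1e^{-i\alpha\theta}$, where $\chi_1\ge0$ is a test function equal to one on $B$ and supported near $\overline B$. Choose any $x_0\in B$ and $\chi_0\in C_c^\infty(B)$ equal to one near $x_0$, and set
\[
P(s)=W(s)\Bigl[1+\chi_0\Bigl(Y\bigl(\sqrt{\mu/s}\,|x-x_0|\bigr)-1\Bigr)\Bigr].
\]
The residual $\partial_sP-iHP-i\kappa s^{-1}N(P)$ vanishes near $x_0$. Outside $B$ it equals $-iHW=O(\ell^2)$. In the rest of $B$, the function $P$ interpolates between two exact solutions whose difference is $O(s)$ with gradient $O(1)$, so the residual is $O(1)$. Hence, for each $K$,
\begin{equation}\label{eq:dP}
d_P(s)\lesssim s\ell^2 .
\end{equation}

Define the unitary maps
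\[
J_sf(y)=(4s)^{-i\kappa A}\sqrt s\,(e^{i\alpha\theta}f)(x_0+\sqrt s\,y).
\]
The operator $\Sigma_K=J_{Ks}J_s^{-1}$ does not depend on $s$. For $j=0,1$, let $U^j$ be the propagator from time $1$ to time $K$ of the flat equation linearized at $v^j$, and put $\mathcal T_K^j=\Sigma_KU^j$. Self-similarity gives $\mathcal T^j_{KK'}=\mathcal T^j_K\mathcal T^j_{K'}$. Recall that $T_s$ is the propagator of the equation linearized at $P$.

\begin{lemma}[Comparison of propagators]\label{lem:compare}
The operator $\mathcal T_K^1-\mathcal T_K^0$ is compact. With $C$ independent of $K$,
\[
\|\mathcal T_K^0\|\le CK^{1/4},\qquad\limsup_{s\to0}\|J_{Ks}T_sJ_s^{-1}-\mathcal T_K^1\|\le CK^{1/4}.
\]
\end{lemma}

\begin{proof}
Let $s_n\to0$, and rescale solutions by $z\mapsto J_{s_n}z(s_n\tau)$, $1\le\tau\le K$. Let $U_n^0$ and $U_n^1$ be the rescaled propagators of the equations linearized at $W$ and at $P$. Proposition \ref{prop:linear} applies to $W$. It also applies to $v^0$ with $\alpha=0$, where the commutators vanish. Thus $\|U_n^0\|+\|U^0\|\le CK^{1/4}$ for large $n$.

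On each fixed disc and for large $n$, the rescaled Hamiltonian is $-\Delta$ and the rescaled potentials are those of $v^0$ and $v^1$. The potentials are uniformly bounded, and their difference is uniformly $O(\langle y\rangle^{-2})$. Test functions form a core for $\Delta$, so the rescaled linear groups converge strongly. By Duhamel's formula, $U_n^j\to U^j$ strongly.

We claim that
\begin{equation}\label{eq:claim}
g_n\rightharpoonup0\text{ in }L^2\quad\Longrightarrow\quad\|(U_n^1-U_n^0)g_n\|_2+\|(U^1-U^0)g_n\|_2\to0 .
\end{equation}
Let $z_n$ be the solution with datum $g_n$ of the equation defining $U_n^0$, or of that defining $U^0$. By Duhamel's formula and the decay of the difference of the potentials, it suffices to show that $z_n\to0$ in $L^2([1,K]\times B')$ for every disc $B'$. Any weak limit of $z_n$ in $L^\infty L^2$ solves the flat equation linearized at $v^0$ with zero datum, so it vanishes. It remains to prove precompactness.

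Let $\chi_L=\chi(\cdot/L)$, with $L$ so large that $\chi_L=1$ on $B'$. For large $n$,
\[
(\partial_\tau+i\Delta)(\chi_Lz_n)=F_n+2i\operatorname{div}(z_n\nabla\chi_L),
\]
with $F_n$ bounded in $L^2L^2$. By Lemma \ref{lem:compact}, the datum and $F_n$ contribute a precompact sequence. For the last term we use the smoothing estimate of Kenig--Ponce--Vega \cite{KPV93},
\[
\Bigl\|\partial_{y_j}\int_1^\tau e^{-i(\tau-\tau')\Delta}F\,d\tau'\Bigr\|_{L^\infty_{y_j}L^2}\lesssim\|F\|_{L^1_{y_j}L^2},
\]
where the inner norms are in time and the other space variable. This form follows from the one dimensional estimate by Fourier transform in that variable. It bounds the contribution of the last term by $C_{K,B'}L^{-1/2}$ in $L^2([1,K]\times B')$. Since $L$ is arbitrary, \eqref{eq:claim} follows.

In particular $U^1-U^0$ is compact. Finally, let $f_n$ be unit vectors. Along a subsequence, $f_n=f+g_n$ with $g_n\rightharpoonup0$ and $\|g_n\|_2\le2$. Then $(U_n^1-U^1)f_n=(U_n^0-U^0)g_n+o(1)$, which proves the last bound.
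\end{proof}

\subsection{Construction of the solutions}

\begin{proof}[Proof of Theorem \ref{thm:nonunique}]
By Lemma \ref{lem:compare}, the complexification of $\mathcal T_2^1$ is a compact perturbation of an operator with spectral radius at most $2^{1/4}$. Its spectrum outside the closed disc of that radius is therefore discrete. Choose $b\in(1/2,1)$ so that $\mathcal A=2^{-b}\mathcal T_2^1$ has no spectrum on the unit circle. The Riesz projections $\Pi_-$ and $\Pi_+$ for the inside and the outside of the circle are real. The norms $\|\mathcal A^j\Pi_-\|$ and $\|\mathcal A^{-j}\Pi_+\|$ decay exponentially in $j$.

For $m\ge1$, the recursion $\xi_n=\mathcal A^m\xi_{n+1}+f_n$, $n\ge0$, has the solution
\begin{equation}\label{eq:LP}
\xi_n=\sum_{j\ge0}\mathcal A^{mj}\Pi_-f_{n+j}-\sum_{j=1}^n\mathcal A^{-mj}\Pi_+f_{n-j}.
\end{equation}
It satisfies $\sup\|\xi_n\|_2\le C_0\sup\|f_n\|_2$, with $C_0$ independent of $m$.

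Take $K=2^m$ and $s_n=K^{-n}s_0$. Consider \eqref{eq:rec} with the maps $\Phi_s$ associated with $P$, and put $\xi_n=s_n^{-b}J_{s_n}\zeta_n$. Then \eqref{eq:rec} takes the form $\xi_n=\mathcal A^m\xi_{n+1}+f_n(\xi_{n+1})$. Since $1/2<b<1$, Lemmas \ref{lem:step} and \ref{lem:compare} and \eqref{eq:dP} give, on the unit ball of $L^2$,
\[
\|f_n(0)\|_2=o(1),\qquad\operatorname{Lip}(f_n)\le CK^{1/4-b}+o(1)
\]
as $s_0\to0$, uniformly in $n$ and with $C$ independent of $K$. Choose $m$ large and then $s_0$ small. Formula \eqref{eq:LP} now defines a contraction of the unit ball of $\ell^\infty(L^2)$. Its fixed point gives a solution of \eqref{eq:v}, and by Lemma \ref{lem:step}
\[
\|v-P\|_{S((0,s])}=O(s^b).
\]
By scaling, $\|P-W\|_{S((0,s])}=O(\sqrt s)$. Moreover, $s^{-1}|P-W|^2$ converges to a positive multiple of the Dirac mass at $x_0$, and so does its total mass. Since $b>1/2$, the same statements hold for $v-W$. This gives the asserted asymptotics, and shows that different points $x_0\in B$ give different solutions.
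\end{proof}

\section{Rough profiles}\label{sec:rough}

\begin{proof}[Proof of Theorem \ref{thm:rough}(i)]
By the spectral theorem, $\omega_s(\phi)+\sqrt s\|\na R_s\phi\|_2\lesssim s^{\sigma/2}$. For a gauge map $G$, the first identity in \eqref{eq:chain} then gives
\[
\omega_s(G(\phi))\le\|G(\phi)-G(R_s\phi)\|_2+\sqrt s\|\na G(R_s\phi)\|_2\lesssim\|DG\|_\infty s^{\sigma/2}.
\]
Hence $\omega_s(W)+\omega_s(N(W))\lesssim s^{\sigma/2}\ell$. Put $Z(s)=R_sW(s)$, so that $|Z|\le\|\phi\|_\infty$. The residual
\[
s\partial_sZ-isHZ-i\kappa N(Z)=-(R_s+i)sHR_sW+i\kappa\bigl(R_sN(W)-N(Z)\bigr)
\]
is $O(s^{\sigma/2}\ell)$ in $L^2$.

Let $s_n\to0$, and let $v_n$ solve \eqref{eq:v} with $v_n(s_n)=Z(s_n)$. In the identity
\[
N(v_n)-N(Z)=|v_n|(v_n-Z)+(|v_n|-|Z|)Z,
\]
the first term does not contribute to the derivative of $\|v_n-Z\|_2^2$. Thus, however large $v_n-Z$ is,
\[
s\partial_s\|v_n-Z\|_2\le|\kappa|\|\phi\|_\infty\|v_n-Z\|_2+Cs^{\sigma/2}\ell .
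\]
Since $|\kappa|\|\phi\|_\infty<\sigma/2$, integration gives $\|v_n(s)-W(s)\|_2\lesssim s^{\sigma/2}\ell$ for $s_n\le s\le1/8$, uniformly in $n$.

The masses of the $v_n$ are bounded, so $N(v_n)$ is bounded in $L^2(I\times\R^2)$ for each compact $I\subset(0,\infty)$. Pass to a subsequence along which $v_n(1)$ and $N(v_n)$ converge weakly. By Duhamel's formula, $v_n(s)\rightharpoonup v(s)$ for every $s>0$. By Lemma \ref{lem:compact}, $v_n\to v$ in $L^2_{\rm loc}$, so the weak limit of $N(v_n)$ is $N(v)$. Hence $v$ solves \eqref{eq:v} and lies in $S(I)$ for each such $I$. The bound passes to $v$ by weak lower semicontinuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rough}(ii)]
Given $A>0$, choose $\epsilon_k>0$ with $\epsilon_{k+1}=\epsilon_k^2$ and $\sum\epsilon_k<A/2$, and let $4s_k=e^{-1/\epsilon_k}$. Let $0\le\chi_1\le1$ be a test function on $\R^2\setminus\{0\}$ equal to one on a disc $B$. Set
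\[
\phi_k=A+\sum_{j<k}\epsilon_j\cos(x_1/\sqrt{s_j}),\qquad\phi=\chi_1\lim_k\phi_k .
\]
Uniformly for $x\in B$ and $1\le\tau\le2$,
\begin{equation}\label{eq:osc}
W(s_k\tau)=\phi\,\tau^{i\kappa\phi}e^{-i\kappa\phi_k/\epsilon_k}e^{-i\kappa\cos(x_1/\sqrt{s_k})}+o(1).
\end{equation}
The function $e^{-i\kappa\cos}$ has a Fourier coefficient $a_m\ne0$ with $m\ne0$. Take a nonzero $0\le\chi_0\in C_c^\infty(B)$, and put $\zeta_k=\chi_0e^{-i\kappa\phi_k/\epsilon_k}e^{imx_1/\sqrt{s_k}}$. Since $\epsilon_k^{-1}\sqrt{s_k/s_{k-1}}\to0$, we have $s_kH\zeta_k=m^2\zeta_k+o(1)$ in $L^2$.

Suppose that $z=v-W\to0$ in $L^2$. Then $N(v)-N(W)\to0$ in $L^1$. Testing \eqref{eq:z} against $\zeta_k$ on $[s_k,\tau_0s_k]$, with $1<\tau_0\le2$, gives
\[
\int_1^{\tau_0}\!\!\int W(s_k\tau)\overline{\zeta_k}\,dx\,d\tau\to0 .
\]
By \eqref{eq:osc}, the limit is $a_m\int_1^{\tau_0}\!\int\chi_0\phi\,\tau^{i\kappa\phi}\,dx\,d\tau$. This is nonzero for $\tau_0$ close to $1$, a contradiction.
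\end{proof}

\appendix
\section{The self-similar profile}\label{sec:ode}

We prove Lemma \ref{lem:ode} by shooting in $\beta$. Let $Y$ solve \eqref{eq:ode} with $Y(0)=\sqrt{1+\eta}$, where $\eta\in(0,1)$ will be fixed small. Local existence and continuous dependence on $\beta$ follow by integrating
\begin{equation}\label{eq:odeint}
\bigl(re^{i\beta r^2/2}Y'\bigr)'=-re^{i\beta r^2/2}(|Y|-1)Y .
\end{equation}
We show that $|Y|^2-1$ has a limit at infinity which is positive for large $\beta$ and negative for small $\beta$.

\subsection{Identities}

In this appendix $\Delta=\partial_r^2+r^{-1}\partial_r$, $a=\beta r$ and $k=(1+a^2)^{1/2}$. Put
\begin{gather*}
n=|Y|^2-1,\qquad m=\frac2{r^2}\int_0^rn(r')r'\,dr',\qquad E=|Y'|^2+V,\\
V=\tfrac23|Y|^3-|Y|^2+\tfrac13=\tfrac14n^2-\tfrac1{24}n^3+\tfrac1{64}n^4+O(|n|^5).
\end{gather*}
Equation \eqref{eq:ode} gives
\begin{equation}\label{eq:E}
E'=-\frac2r|Y'|^2,\qquad\text{that is,}\qquad(r^2E)'=2rV .
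\end{equation}
Thus $Y$ is global, $0<E\lesssim\eta^2$, and $V\simeq n^2$. Multiply \eqref{eq:ode} by $\overline Y$. The imaginary part gives $\operatorname{Im}(\overline YY')=-\frac a2(n-m)$. The real part and the identity $|\overline YY'|^2=(1+n)(E-V)$ then give
\begin{gather}
\Delta n+k^2n-a^2m=2E-5V,\label{eq:n}\\
n'^2+a^2(n-m)^2=4(1+n)(E-V).\label{eq:n1}
\end{gather}
In particular $n^2+n'^2+a^2(n-m)^2\lesssim E$. Inserting both identities in $\frac12\Delta(n^2)=n'^2+n\Delta n$, we find
\begin{equation}\label{eq:vir}
4(E-2k^2V)=\tfrac12\Delta(n^2)+(1+2a^2)(n^2-4V)+9nV-6nE-3a^2nm+a^2m^2 .
\end{equation}

Since $(r^2m)'=2rn$, equation \eqref{eq:n} can be written as
\begin{equation}\label{eq:m}
\Bigl(\frac{r^2m}{2k^2}\Bigr)'=\frac r{k^4}(2E-5V-\Delta n).
\end{equation}
Integrate, and move $\Delta$ onto $k^{-4}$. This shows that $m$ has a limit $n_\infty$, with
\[
\frac{n_\infty}{2\beta^2}=\int_0^\infty\bigl[(2E-5V)k^{-4}-n\,\Delta(k^{-4})\bigr]r\,dr .
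\]
Since $n-m=O(1/a)$, also $n\to n_\infty$. By dominated convergence, $n_\infty$ is continuous in $\beta>0$. We have $|\Delta(k^{-4})|\lesssim\beta^2k^{-6}$, and \eqref{eq:E} gives $\int_0^\infty Vk^{-4}r\,dr=2\int_0^\infty Ea^2k^{-6}r\,dr$. Therefore, uniformly in $\beta$,
\begin{equation}\label{eq:ninf}
\frac{n_\infty}{\beta^2}=\int_0^\infty4(E-2k^2V)k^{-6}r\,dr+O(1).
\end{equation}

\subsection{Large $\beta$}

Integrating \eqref{eq:odeint} directly, and also by parts, gives
\[
|Y'(r)|\lesssim\min\Bigl\{r,\ \frac1{\beta r}\Bigl(1+\int_0^r|Y'|\Bigr)\Bigr\}.
\]
For large $\beta$, Gronwall's inequality yields $1+\int_0^r|Y'|\lesssim(1+r)^{1/2}$. Hence $\sup|Y'|$ and $\int_0^\infty|Y'|^2dr/r$ tend to zero as $\beta\to\infty$. By \eqref{eq:E}, $V$ converges uniformly to its positive initial value. So $n$ stays away from zero, and $n_\infty>0$ for large $\beta$.

\subsection{Small $\beta$}

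Put $\varepsilon=k/r$. We first show that, for a fixed small $\eta$ and uniformly for small $\beta$,
\begin{equation}\label{eq:apriori}
E+|m|\lesssim\varepsilon\quad(r\ge1),\qquad E\gtrsim1/r\quad(1\le r\le1/\beta).
\end{equation}
If $E\lesssim\varepsilon$ on $(0,r]$, then one integration by parts in \eqref{eq:m} bounds $r^2|m|/k^2$ by $C\min\{r,1/\beta\}$. Hence $|m(r)|\lesssim\varepsilon(r)$, and it suffices to estimate $E$.

Let $I=rkE+nn'/(4k)$. There is an absolute $r_0\geq1$ such that $I\simeq rE$ on $[r_0,1/\beta]$. By \eqref{eq:E}, $(rkE)'=-(E-2k^2V)/k$. As long as $rE\le1$, identity \eqref{eq:vir} therefore gives on this interval
\[
|I'|\lesssim E/r+E^{3/2}+a^2r^{-3/2}\lesssim r^{-3/2}(I+a^2).
\]
By Gronwall's inequality, with an absolute constant $C$,
\[
C^{-1}I(r_0)-C\beta^{1/2}\le I(r)\le CI(r_0)+C\beta^{1/2}.
\]
We have $I(r_0)\lesssim\eta^2$. Also $I(r_0)\ge c(\eta)>0$, since $E(r_0)$ is positive and continuous in $\beta\in[0,1]$. Fix $\eta$ small. For small $\beta$, the condition $rE\le1$ then persists up to $r=1/\beta$, and $E\simeq1/r$ on $[1,1/\beta]$. For $r\ge1/\beta$, monotonicity gives $E\lesssim\beta\le\varepsilon$. This proves \eqref{eq:apriori}.

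We now evaluate \eqref{eq:ninf}. Write $F_1\equiv F_2$ if $\int_1^\infty(F_1-F_2)k^{-j}r\,dr=O(1)$ as $\beta\to0$, for every fixed $j\ge4$. This relation is stable under multiplication by $k^{-2}$. Direct integration gives
\[
O(\varepsilon^{5/2})\equiv0,\qquad a^2k^{-2}O(\varepsilon^2)\equiv0 .
\]
In particular $k^{-2}F\equiv F$ whenever $F=O(\varepsilon^2)$. Integration by parts gives
\[
r^{-1}(rF)'\equiv0\ \text{ if }F=O(\varepsilon^{3/2}),\qquad\Delta(n^2)\equiv0,\qquad a^2k^{-2}nm\equiv0,
\]
where for the last relation we use $nm=m^2+\frac r4(m^2)'$.

Multiplying \eqref{eq:n} by $k^{-2}F$, with $F=O(\varepsilon)$, and expanding \eqref{eq:n1}, we get
\begin{gather*}
nF\equiv k^{-2}\bigl[n'F'+(2E-\tfrac54n^2)F\bigr],\\
n'^2=4E-k^2n^2+4nE-\tfrac56n^3+O(\varepsilon^2+a^2\varepsilon^{3/2}).
\end{gather*}
Note that $E'=O(\varepsilon^2)$. The choices $F=nE,\ n^3,\ E,\ n^2$ give, in this order,
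\begin{align*}
n^2E&\equiv4E^2-n^2E,&&\text{so}\quad n^2E\equiv2E^2,\\
n^4&\equiv12n^2E-3n^4,&&\text{so}\quad n^4\equiv6E^2,\\
nE&\equiv2E^2-\tfrac54n^2E,&&\text{so}\quad nE\equiv-\tfrac12E^2,\\
3n^3&\equiv8k^{-2}nE+10n^2E-\tfrac{35}{12}n^4,&&\text{so}\quad n^3\equiv-\tfrac12E^2 .
\end{align*}
Substitution in \eqref{eq:vir} yields
\[
4k^{-2}(E-2k^2V)\equiv(2-k^{-2})\bigl(\tfrac16n^3-\tfrac1{16}n^4\bigr)+k^{-2}\bigl(\tfrac94n^3-\tfrac38n^4-6nE\bigr)\equiv-\tfrac56E^2 .
\]
By \eqref{eq:ninf} and \eqref{eq:apriori},
\[
\frac{n_\infty}{\beta^2}=-\frac56\int_1^\infty E^2k^{-4}r\,dr+O(1)\le-c\log\frac1\beta+O(1)
\]
with $c>0$. Thus $n_\infty<0$ for small $\beta$.

\subsection{Decay}

By continuity, $n_\infty=0$ for some $\beta>0$, which we fix. Integrating \eqref{eq:m} from infinity, with one integration by parts, gives $m=O(r^{-2})$. Hence $n^2\lesssim r^{-2}E+r^{-4}$ for $r\ge1$, and \eqref{eq:E} gives $(r^2E)'\lesssim r^{-3}(r^2E+1)$. So $r^2E$ is bounded, $Y'=O(r^{-1})$ and $n=O(r^{-2})$. Dividing \eqref{eq:ode} by $r$, we obtain
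\[
(i\beta Y+Y'/r)'=O(r^{-3}).
\]
Therefore $Y=Y_\infty+O(r^{-2})$ with $|Y_\infty|=1$. The function $Y/Y_\infty$ is nonconstant, since $|Y(0)|>1$. It has all the properties stated in Lemma \ref{lem:ode}. \qed

\end{document}
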